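\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\wNL}{{\widetilde{\mathsf{NL}}}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Modularity of $d$-elliptic loci from a Gaussian integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greer and Lian deduced from the Kudla-Millson theorem that the $d$-elliptic
cycles on $\cA_1(N)\times\cA_g(N)$ are, in cohomology, the coefficients of a
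modular form of weight $2g$ and level $N$. We give a short, self-contained
proof. It rests on one Gaussian integral, written along two contours. The first
exhibits a Thom form for the cycles. The second, after Poisson summation, makes
modularity a consequence of homogeneity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{$d$-elliptic loci}

Fix integers $g,N\ge1$ and a group homomorphism
$b:(\bZ/N\bZ)^2\to(\bZ/N\bZ)^{2g}$. Write $\cA_g(N)$ for the moduli stack of
complex principally polarized abelian $g$-folds $(A,\Theta_A)$ with full
symplectic level-$N$ structure. For $d\ge1$, the stack $\wNL^b_{g,d}(N)$
parametrizes pairs $(E,A)\in\cA_1(N)\times\cA_g(N)$ together with a homomorphism
$h:E\to A$ which satisfies $\deg h^*\Theta_A=d$ and acts by $b$ on $N$-torsion.
Pushing forward its fundamental class gives the Noether-Lefschetz class
\[
 [\wNL^b_{g,d}(N)]^+\in H^{2g}(\cA_1(N)\times\cA_g(N),\bQ).
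\]
For $d=0$, this class is defined to be zero. Let $q=e^{2\pi i\tau/N}$ be the
local parameter for $\Gamma(N)$ at infinity. Our aim is an elementary proof of
the main theorem of Greer and Lian \cite[Theorem 1.2]{gl}, in the following form.

\begin{thm}\label{main}
For all $g$, $N$ and $b$, the series
\[
 \sum_{d\ge0}[\wNL^b_{g,d}(N)]^+q^d
\]
is a modular form of weight $2g$ for $\Gamma(N)$, and in fact a cusp form, with
values in the K\"unneth component
$H^1(\cA_1(N),\bQ)\otimes H^{2g-1}(\cA_g(N),\bQ)$.
\end{thm}

This means that every linear functional on cohomology takes the series to the
$q$-expansion of a scalar cusp form. We do not need $b$ to be symplectic, as is
assumed in \cite{gl}. The series is zero for $N=1$. It is not zero in general, by
a separate theorem of Sweeting \cite[Appendix]{gl} that we do not revisit.

\subsection{Thom forms}

Greer and Lian map $\cA_1(N)\times\cA_g(N)$ to a locally symmetric space for
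$\mathrm{SO}(2g,2g)$, match their cycles with pullbacks of special cycles, and
apply the theorem of Kudla and Millson \cite{km86,km90}. The modularity comes
entirely from that theorem. Its proof constructs a Schwartz function valued in
differential forms, uses the Weil representation to find its weight and to show
that its theta series is holomorphic in cohomology, and proves that it is a Thom
form. Garc\'ia \cite{gar} gave another proof on period domains, using
superconnections, the Weil representation and a theorem of Bismut. Branchereau
\cite{br1} recovered the Kudla-Millson form from the Thom form of Mathai and
Quillen \cite{mq}, a Berezin integral involving a connection and its curvature.

We keep Kudla and Millson's plan of summing Thom forms over a lattice, but
replace the construction of the form and the proofs of its properties. The real
linear maps $H_1(E,\bR)\to H_1(A,\bR)$ make up a quadratic space $(V,Q)$, in which
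the complex linear maps are a positive definite subspace $P$. Our form is the
integral of
\[
 e^{2\pi Q}\cdot(\text{holomorphic volume form of }V_\bC)
\]
over the affine subspace $\ell+iP\subset V_\bC$, which moves with $(E,A)$ and with
$\ell\in V$. It is closed and invariant because the integrand is. One translation
of the contour shows that it is a Thom form (\S\ref{thom_sec}). Another turns its
theta series into a sum over $(\bZ+\bZ\tau)^{2g}$, from which the weight and the
level are read off as for an Eisenstein series (\S\ref{mod_sec}). No
representation theory, connections or characteristic classes are needed. Besides
the uniformization of $\cA_g(N)$ and basic de Rham theory, we use only Cauchy's
theorem, the Fourier transform of a Gaussian, and Poisson summation.

Several steps have precedents. For Euclidean bundles, Lakos \cite{lakos} obtains
the Mathai-Quillen form by integrating a real Gaussian along a complementary
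subbundle; Definition \ref{psi_def} is an analogue in indefinite signature. We
expect it to give the restriction of the Kudla-Millson form up to normalization,
but do not use this. Concentrating a Thom form on a zero locus by rescaling is a
standard device, see \cite{mq,gar}. Poisson summation over an isotropic sublattice
is classical. For theta series of Mathai-Quillen forms attached to $\SL_n$ and
their relation to Eisenstein series, see Bergeron, Charollois and Garc\'ia
\cite{bcg} and Branchereau \cite{br2}. The two statements of \S\ref{nl_sec} are
known \cite[\S\S3--4]{gl}, \cite[\S2]{ggi}, and we include proofs along the same
lines.

\subsection{Further directions}

Greer and Lian also conjectured modularity for the images of these cycles in
$\cA_g$. In cohomology and for $g\ge2$, this has now been proven by Garc\'ia, Greer
and Iribar L\'opez \cite{ggi} and by Yao \cite{yao}; both papers mention an
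independent proof by Cheek, Tamura and Xia. The arguments of \cite{ggi,yao} take
the Kudla-Millson theorem as an input, and then study the cusp of $\cA_1$. We do
not treat that extension. Formula \eqref{lattice_sum} may be useful for it, since
every term there decays exponentially at the cusp.

\section{Noether-Lefschetz loci}\label{nl_sec}

\subsection{Uniformization}

Let $\Lambda=\bZ^{2g}\subset W=\bR^{2g}$. We write $w=(w',w'')$ with
$w',w''\in\bR^g$, and set $\omega(u,v)=u'\cdot v''-u''\cdot v'$. Linear and
bilinear maps are extended $\bC$-linearly to $W_\bC=W\otimes\bC$, and integrals over
$W$ are taken for Lebesgue measure. For a $W_\bC$-valued $1$-form $\eta$, put
\[
 \vol(\eta)=\eta'_1\wedge\eta''_1\wedge\dots\wedge\eta'_g\wedge\eta''_g.
\]

Let $D=\bH\times\bH_g$, with coordinates $(z,\Omega)$, where $z=x+iy$. The
isomorphism $W\to\bC^g$, $w\mapsto w'+\Omega w''$, gives $W$ a complex structure
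$J$. By the Riemann relations, $J$ preserves $\omega$, and $|w|^2:=\omega(w,Jw)$ is
a Euclidean norm depending on $\Omega$. Its volume form for the complex orientation
is $\vol(\dd w)$. The point $(z,\Omega)$ corresponds to $E=\bC/(\bZ+\bZ z)$ and
$A=(W,J)/\Lambda$, polarized by $\omega$. Multiplication by $z$ on $(W,J)$ is the
\emph{real} matrix
\[
 M=x+yJ\in\End(W),\qquad\text{which satisfies}\quad \omega(w,Mw)=y|w|^2.
\]

Let $V=W\oplus W$. For $\ell=(u,v)\in V$, define
\[
 Q(\ell)=\omega(u,v),\qquad s_\ell=v-Mu:D\to W,\qquad Z_\ell=s_\ell^{-1}(0).
\]
Expanding $|(v-xu)-yJu|^2$ gives
\begin{equation}\label{majorant}
 \frac{|s_\ell|^2}{2y}+Q(\ell)=\frac{|v-xu|^2+y^2|u|^2}{2y}=:\|\ell\|^2.
\end{equation}
This is positive definite in $\ell$, uniformly on compact subsets of $D$.

The group $G=\SL_2(\bZ)\times\Sp_{2g}(\bZ)$ acts on $D$ and on $V$ by change of
markings. Namely,
$\gamma=\left(\begin{smallmatrix}a_1&a_2\\a_3&a_4\end{smallmatrix}\right)$ sends $z$
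to $\gamma z$ and $(u,v)$ to $(a_3v+a_4u,\,a_1v+a_2u)$, while $k\in\Sp_{2g}(\bZ)$
sends $J$ to $kJk^{-1}$ and $(u,v)$ to $(ku,kv)$. The action on $V$ preserves $Q$
and has determinant $1$. If $\Gamma\subset G$ is the kernel of reduction modulo
$N$, then
\[
 X:=\cA_1(N)\times\cA_g(N)=[\Gamma\backslash D].
\]
Let $b_1,b_2\in\Lambda/N\Lambda$ be the columns of $b$, and let
$L_b\subset\Lambda\oplus\Lambda$ be the $\Gamma$-stable coset on which
$(u,v)\equiv(b_1,b_2)\pmod N$.

Forms and currents on $X$ are $\Gamma$-invariant forms and currents on $D$. The
space $H^{2g}(X,\bC)$ is finite-dimensional, and by Poincar\'e duality its linear
functionals are given by integration against compactly supported closed forms.
(For $N\le2$, take invariants on a finite Galois cover.) In particular,
\emph{if closed currents on $X$ converge weakly, then so do their classes.}

\begin{lem}\label{unif}
Let $\ell\neq0$. Then $Z_\ell$ is a complex submanifold of $D$, empty if
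$Q(\ell)\le0$, and $\dd s_\ell$ identifies its normal spaces with $W$, preserving
orientations. For $d\ge1$, the class $[\wNL^b_{g,d}(N)]^+$ is represented by the
locally finite sum of integration currents
\[
 \sum_{\ell\in L_b,\ Q(\ell)=d}\delta_{Z_\ell}.
\]
\end{lem}

\begin{proof}
On $Z_\ell$ we have $v=Mu$, so $u\ne0$ and $Q(\ell)=y|u|^2>0$. Under
$W\cong\bC^g$, the map $s_\ell$ becomes the holomorphic function
\[
 (v'-zu')+\Omega(v''-zu'').
\]
At a zero, $v''-zu''\neq0$: otherwise both brackets vanish, and $\ell=0$ because
$z\notin\bR$. A symmetric matrix can send a given non-zero vector to any vector,
so the derivative in $\Omega$ is surjective. This proves the first assertion.

A homomorphism $h:E\to A$ is determined by the images $u,v\in\Lambda$ of the
periods $1,z$, and a pair $\ell=(u,v)$ occurs exactly when $v=Mu$. Then
$\deg h^*\Theta_A=\omega(u,v)$, and $h$ acts on $N$-torsion by $\ell\bmod N$. In a
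marked family, $\ell$ is locally constant. Hence the base change of
$\wNL^b_{g,d}(N)\to X$ to $D$ is the disjoint union of the $Z_\ell$ with
$\ell\in L_b$ and $Q(\ell)=d$. These are locally finite, since $\|\ell\|^2=d$ on
$Z_\ell$ by \eqref{majorant}.
\end{proof}

\subsection{Vanishing}

\begin{prop}\label{vanishing}
The class $[\wNL^b_{g,d}(N)]^+$ lies in
$H^1(\cA_1(N),\bQ)\otimes H^{2g-1}(\cA_g(N),\bQ)$. It is therefore zero if $N=1$.
\end{prop}

\begin{proof}
Let $d\ge1$. As $\cA_1(N)$ is a connected non-compact curve, the only other
K\"unneth component of the class has the form $1\otimes\eta$. Let $\beta$ be a
closed form on $\cA_g(N)$, supported in the image of a compact set
$K\subset\bH_g$. Choose $c>0$ such that $|u|^2\ge c$ for all $\Omega\in K$ and
$u\in\Lambda\setminus\{0\}$. Since $d=y|u|^2$ on $Z_\ell$, the cycle of Lemma
\ref{unif} misses $\{y>d/c\}\times K$. Let $\beta_1$ be a $2$-form of integral $1$
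on $\cA_1(N)$, with compact support in the image of $\{y>d/c\}$. Pairing the cycle
with $\beta_1\wedge\beta$ gives $\int\eta\wedge\beta=0$. Hence $\eta=0$. The last
claim holds because $H^1(\cA_1,\bQ)=0$.
\end{proof}

\section{A Thom form}\label{thom_sec}

\subsection{The Gaussian integral}

Let $P\subset D\times V$ be the vector bundle on $D$ with fibers
$\{(w,Mw):w\in W\}$, oriented by the coordinate $w$. The fiber of $P\to V$ over
$\ell$ is $Z_\ell$. The group $G$ preserves $P$ and its orientation, since it acts
on $w$ by the complex linear maps $a_3M+a_4$ and $k:(W,J)\to(W,kJk^{-1})$. On
$V_\bC$, consider the holomorphic form of top degree
\[
 \alpha=(-1)^g\,e^{2\pi Q}\,\vol(\dd u)\wedge\vol(\dd v).
\]

\begin{defn}\label{psi_def}
Pull $\alpha$ back along the map $P\times V\to V_\bC$, $(p,\ell)\mapsto\ell+ip$, and
integrate over the fibers of $P$. We call the resulting $2g$-form $\Psi$. It lives
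on $D\times V$, and we write $\psi(\ell)$ for its restriction to $D\times\{\ell\}$.
\end{defn}

For $p=(w,Mw)$, the absolute value of $e^{2\pi Q(\ell+ip)}$ is
$e^{2\pi Q(\ell)-2\pi y|w|^2}$. The integrand and its derivatives thus decrease
rapidly along the fibers, locally uniformly on $D\times V$, so the integral
converges and commutes with $\dd$. As $\alpha$ is closed and $G$-invariant,
\emph{$\Psi$ is closed and $G$-invariant.}

In coordinates, $\vol(\dd u)\wedge\vol(\dd v)$ pulls back to
\[
 \vol(\dd u+i\,\dd w)\wedge\vol(\dd v+iM\,\dd w+i\,\dd M\,w).
\]
This product is unchanged if we subtract $M(\dd u+i\,\dd w)$ from the second
argument. Then $\dd w$ occurs only in the first factor, with top term
$(-1)^g\vol(\dd w)$. Therefore
\begin{equation}\label{integral}
 \Psi=\int_W e^{2\pi\omega(u+iw,\;v+iMw)}\,
 \vol(\dd v-M\,\dd u+i\,\dd M\,w)\;dw.
\end{equation}
At a fixed point of $D\times V$, this is an ordinary vector-valued integral of a
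polynomial times a Gaussian in $w$. By Cauchy's theorem, \emph{we may translate
$w$ in \eqref{integral} by any vector of $W_\bC$.}

\begin{lem}\label{shape}
Regard $s=v-Mu$ as a function on $D\times V$. Then
\[
 \Psi=(2y)^{-g}\,e^{-\pi|s|^2/2y}\,\big(\vol(\dd s)+R\big),
\]
where $R$ is a polynomial in the components of $s$ and $\dd s$, of degree less than
$2g$ in $\dd s$, whose coefficients are smooth forms on $D$.
\end{lem}

\begin{proof}
Replacing $w$ by $w+iu$ in \eqref{integral} gives
\[
 \Psi=\int_W e^{-2\pi y|w|^2+2\pi i\omega(w,s)}\,\vol(\dd s+i\,\dd M\,w)\;dw.
\]
Expand the last factor in monomials in $w$. The constant term is $\vol(\dd s)$, and
\[
 \int_W e^{-2\pi y|w|^2+2\pi i\omega(w,s)}\,dw=(2y)^{-g}e^{-\pi|s|^2/2y}.
\]
The other terms have lower degree in $\dd s$, and are evaluated by differentiating
this identity in $s$.
\end{proof}

\subsection{Cycle classes}

\begin{prop}\label{thom}
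For $d\in\bZ$ and $r>0$, the sum
\[
 \theta_d(r)=\sum_{\ell\in L_b\setminus\{0\},\ Q(\ell)=d}\psi(r\ell)
\]
is a closed form on $X$. Its class is $[\wNL^b_{g,d}(N)]^+$ if $d\ge1$, and is zero
if $d\le0$.
\end{prop}

\begin{proof}
For each $\ell$ in the sum, pull $\Psi$ back to $D\times\bR_{>0}$ by
$r\mapsto r\ell$. By Lemma \ref{shape} and \eqref{majorant}, the result is
$e^{-\pi r^2(\|\ell\|^2-d)}$ times a form that is polynomial in $r$ and $\ell$. The
sum of these pullbacks therefore converges locally uniformly, with all
derivatives, to a closed form on $X\times\bR_{>0}$. Its restriction to
$X\times\{r\}$ is $\theta_d(r)$, so the class of $\theta_d(r)$ does not depend on
$r$. By Lemma \ref{unif}, it now suffices to show that $\theta_d(r)$ tends weakly
to $\sum_\ell\delta_{Z_\ell}$ as $r\to\infty$.

On a compact subset of $D$, all but finitely many $\ell$ satisfy
$\|\ell\|^2-d\ge\frac12\|\ell\|^2$, and their total contribution tends uniformly to
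zero. So we need only show that $\psi(r\ell)\to\delta_{Z_\ell}$ for a single
$\ell\neq0$. The form $\psi(r\ell)$ is given by Lemma \ref{shape} with
$s=rs_\ell$. Away from $Z_\ell$, it tends locally uniformly to zero. Near a point
of $Z_\ell$, complete $s_\ell$ to a system of coordinates, using Lemma \ref{unif}.
Integrate $\psi(r\ell)$ against a test form supported in this chart, and change
variables from $s_\ell$ to $s=rs_\ell$. A term of degree $m$ in $\dd s$ contributes
$O(r^{m-2g})$, so $R$ disappears in the limit. By dominated convergence, the
remaining term tends to the integral of the test form over $Z_\ell$, because
$\int_W(2y)^{-g}e^{-\pi|s|^2/2y}\,ds=1$.
\end{proof}

\section{Modularity}\label{mod_sec}

For $\tau\in\bH$, put $t=\operatorname{Im}\tau$ and $r=\sqrt{2t/N}$, and define
\[
 \Phi_b(\tau)=\sum_{\ell\in L_b}\psi(r\ell)\,q^{Q(\ell)}.
\]
We have $|q|=e^{-\pi r^2}$. By Lemma \ref{shape} and \eqref{majorant}, the terms are
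locally bounded on $D$ by $e^{-\pi r^2\|\ell\|^2}$ times a polynomial in $\ell$, as
are their derivatives. So the sum converges absolutely to a closed form on $X$.

\begin{prop}\label{transformation}
Let $\gamma=\left(\begin{smallmatrix}a_1&a_2\\a_3&a_4\end{smallmatrix}\right)
\in\SL_2(\bZ)$ and $j=a_3\tau+a_4$. Then $j^{-2g}\Phi_b(\gamma\tau)$ is a linear
combination, with constant coefficients, of the $\Phi_{b'}(\tau)$. If
$\gamma\in\Gamma(N)$, it equals $\Phi_b(\tau)$.
\end{prop}

\begin{proof}
By \eqref{integral},
\[
 \psi(r\ell)=(-1)^g\int_We^{2\pi\omega(ru+iw,\;rv+iMw)}\vol(\dd M\,w)\;dw.
\]
For $\lambda\in W$, write $\xi=\lambda-\tau u\in W_\bC$. We translate and rescale the
contour by setting $w=r\bar\xi/2t$, with $\lambda$ as the new variable. Then
$ru+iw=ir\xi/2t$, and since $r^2=2t/N$, the exponent becomes
\[
 \frac{2\pi i}{N}\,\omega\Big(\xi,\;v+\frac{iM\bar\xi}{2t}\Big)
 =\frac{2\pi i}{N}\big(\omega(\lambda,v)-\tau Q(\ell)\big)
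 -\frac{\pi}{Nt}\,\omega(\xi,M\bar\xi).
\]
Hence
\[
 \psi(r\ell)\,q^{Q(\ell)}
 =\int_WF_\tau(\lambda-\tau u)\,e^{2\pi i\omega(\lambda,v)/N}\,d\lambda,
 \qquad
 F_\tau(\xi):=\frac{(-1)^g}{(2Nt)^{2g}}\,
 e^{-\pi\omega(\xi,M\bar\xi)/Nt}\vol(\dd M\,\bar\xi).
\]
The real part of $\omega(\xi,M\bar\xi)$ is
$y(|\operatorname{Re}\xi|^2+|\operatorname{Im}\xi|^2)$, so $F_\tau$ is a Schwartz
function on $W_\bC$ at each point of $D$. The lattice $\Lambda$ has covolume $1$ and
is self-dual for $\omega$. Poisson summation over $v\in b_2+N\Lambda$ thus gives the
absolutely convergent sum
\begin{equation}\label{lattice_sum}
 \Phi_b(\tau)=\sum_{u,\lambda\in\Lambda}\chi_b(u,\lambda)\,F_\tau(\lambda-\tau u),
\end{equation}
where $\chi_b(u,\lambda)=e^{2\pi i\omega(\lambda,b_2)/N}$ if $u\equiv b_1\pmod N$,
and $\chi_b(u,\lambda)=0$ otherwise. As $b$ varies, the $\chi_b$ form a basis of the
functions on $(\Lambda/N\Lambda)^2$.

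Now $\operatorname{Im}\gamma\tau=t/|j|^2$, and $\vol(\dd M\,\bar\xi)$ is homogeneous
of degree $2g$ in $\bar\xi$, so
\[
 F_{\gamma\tau}(\xi/j)=j^{2g}F_\tau(\xi).
\]
Moreover, $\lambda-(\gamma\tau)u=(\tilde\lambda-\tau\tilde u)/j$, where
$(\tilde u,\tilde\lambda)=(a_1u-a_3\lambda,\;a_4\lambda-a_2u)$. Therefore
$j^{-2g}\Phi_b(\gamma\tau)$ is the sum \eqref{lattice_sum} with $\chi_b$ replaced by
its composition with the automorphism
$(\tilde u,\tilde\lambda)\mapsto(u,\lambda)$ of $\Lambda^2$. This composition is a
linear combination of the $\chi_{b'}$, and it is $\chi_b$ itself if
$\gamma\equiv1\pmod N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Group the terms of $\Phi_b(\tau)$ by the value of $Q(\ell)$ and take cohomology
classes. By Proposition \ref{thom}, for every $\tau\in\bH$ we have
\begin{equation}\label{expansion}
 [\Phi_b(\tau)]=c_b+\sum_{d\ge1}[\wNL^b_{g,d}(N)]^+q^d
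 \quad\text{in }H^{2g}(X,\bC),
\end{equation}
where $c_0=[\psi(0)]$ and $c_b=0$ for $b\neq0$. In particular, this power series
converges for $|q|<1$, so it is holomorphic in $\tau$. By Proposition
\ref{transformation}, it transforms with weight $2g$ under $\Gamma(N)$.

For $N=1$, Proposition \ref{vanishing} says that \eqref{expansion} is the constant
$c_0$. Applying $\tau\mapsto-1/\tau$ gives $c_0=\tau^{2g}c_0$ for all $\tau$, so
$c_0=0$. The form $\psi(0)$ at level $N$ is pulled back from level $1$. Hence
$c_b=0$ for all $N$ and $b$.

Thus \eqref{expansion} is the series of the theorem, and it vanishes at infinity
for every $b$. By Proposition \ref{transformation}, its translates under
$\SL_2(\bZ)$ are linear combinations of such series, so it vanishes at every cusp.
The statement about the K\"unneth component is Proposition \ref{vanishing}.
\end{proof}

\end{document}
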